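# Random interlacements and the walk reflected off infinity on an arbitrary transient network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that random walk reflected off infinity has the law of random interlacements if and only if all harmonic Dirichlet functions are constant. We describe the relation between the two models on every transient network. The excursions of the reflected walk obey an interlacement formula in which the level is replaced by an increasing random harmonic function. They can always be reordered into exact random interlacements, with asymptotically the same order. When a nonconstant harmonic Dirichlet function exists, the two processes are nevertheless mutually singular on every initial time interval, and their occupation fields alone distinguish them. We also find the exact order of the error in the best local coupling.

## 1. Introduction

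### Setting

Let $(V,c)$ be a countable connected transient network with $\pi(x)=\sum_y c(x,y)<\infty$. We do not assume local finiteness. Put $p(x,y)=c(x,y)/\pi(x)$ and
$$\Delta f(x)=\sum_y c(x,y)(f(x)-f(y)),\qquad \mathcal E(f)=\tfrac12\sum_{x,y}c(x,y)(f(x)-f(y))^2 .$$
Let $\mathbf D$ be the space of functions of finite energy. Let $\mathbf{HD}$ be its subspace of harmonic functions, which contains the constants $\mathbb R$.

A *trajectory* is a doubly infinite path, modulo shift, that visits each vertex finitely often. Each visit carries a positive mark. Given a rate function $\mathfrak m$, a visit to $x$ with mark $\eta$ lasts for time $\eta/\mathfrak m(x)$ and contributes $\eta/\pi(x)$ to the local time at $x$.

Let $\nu$ be the interlacement intensity measure [Sz, Te], with i.i.d. Exp(1) marks. *Random interlacements* is the Poisson process $\omega$ of pairs $(w,u)$ with intensity $\nu\otimes du$. We call $u>0$ the label of $w$. The process $Z$ runs through these trajectories in the order of their labels [Yu].

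Let $X$ be the random walk reflected off infinity of Gwynne and Sung [GS], started at an arbitrary vertex $o$. As in [Yu], $\mathfrak m$ is large enough for both $X$ and $Z$ to be defined. Set
$$\zeta=\inf\{t:X_t=\infty\},\qquad \ell_t(x)=\frac{\mathfrak m(x)}{\pi(x)}\int_0^t \mathbf 1_{X_s=x}\,ds,\qquad \tau_u=\inf\{t:\ell_t(o)>u\}.$$
Define $\ell^Z_t$ in the same way. After time $\zeta$, the path of $X$ consists of *excursions* from infinity, each of which is a trajectory (Section 2). Write $\gamma(w)$ for the starting time of the excursion $w$.

### Previous results

The best comparison of the two models known to me is the following.

> **Theorem (Yu [Yu]).** On a locally finite transient network, $(X_{\zeta+t})_{t\ge0}$ has the law of $Z$ for every starting vertex if and only if $\mathbf{HD}=\mathbb R$. In that case $X$ is strong Markov on $V\cup\{\infty\}$.

By [BLPS], $\mathbf{HD}=\mathbb R$ is equivalent to equality of the free and wired spanning forests, FSF and WSF.

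When $\mathbf{HD}\neq\mathbb R$, Yu's theorem says only that the two laws differ. The proof passes to the spanning forests. That route cannot give singularity: Cao, Li and Yu [CLY] recently found networks on which FSF and WSF are distinct but mutually absolutely continuous. They also report an independent nonsingular example due to Shmalo.

### New results

For a positive harmonic function $k$, define a measure $Q^k$ on marked paths indexed by $\mathbb Z$. It gives mass $\pi(x)k(x)$ to $\{w(0)=x\}$. Given $w(0)$, the forward path is a random walk, and the backward path is an independent chain with kernel $p(y,z)k(z)/k(y)$. The marks are i.i.d. Exp(1).

By reversibility $Q^k$ is shift invariant. Restricting it to a fundamental domain for the shift gives the unique measure $\nu^k$ on trajectories with
$$\int\sum_{i\in\mathbb Z}F(w(i+\cdot))\,\nu^k(dw)=Q^k(F),\qquad F\ge0. \tag{1}$$
Rooting paths at their first visit to a finite set shows that $\nu^1=\nu$.

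**Theorem 1 (structure).** On every transient network there is a continuous adapted process $(U_t(x))_{x\in V}$, with $U_0=0$, whose increments are nonnegative harmonic functions. We can write $dU_t(x)=k_t(x)\,dU_t(o)$ with $k_t$ predictable, positive and harmonic, and the following hold.

**(a)** For every predictable $H(t,w)\geq0$,
$$\mathbb E\sum_{w\text{ excursion}}H(\gamma(w),w)=\mathbb E\int_0^\infty\!\!\int H(t,w)\,\nu^{k_t}(dw)\,dU_t(o). \tag{2}$$

**(b)** $\mathbb EU_{\tau_u}(x)=u$ for all $x$, and the excursions before time $\tau_u$ have mean measure exactly $u\nu$.

**(c)** Let $\mathcal R^F$ and $\mathcal R^W$ be the free and wired effective resistances. Then
$$\mathbb E\big(U_{\tau_u}(a)-U_{\tau_u}(b)\big)^2=2u\big(\mathcal R^F(a,b)-\mathcal R^W(a,b)\big),\qquad \mathbb E\,\mathcal E(U_{\tau_u})=2u(\dim\mathbf{HD}-1).$$

**(d)** If $\mathbf{HD}=\mathbb R$, each $U_t$ is a constant function. The pairs $(w,U_{\gamma(w)})$ then form random interlacements, independent of $X|_{[0,\zeta]}$, and $(X_{\zeta+t})_{t\geq 0}$ has the law of $Z$.

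For an edge $e=ab$ of a locally finite network, Kirchhoff's formula turns (c) into
$$\mathbb P(e\in \mathrm{FSF})-\mathbb P(e\in\mathrm{WSF})=\frac{c(e)}{2u}\,\mathbb E\big(U_{\tau_u}(a)-U_{\tau_u}(b)\big)^2 .$$
Thus the equivalences in Yu's theorem become identities valid on every such network.

**Theorem 2 (singularity).** Suppose $\mathbf{HD}\ne\mathbb R$. There is a Borel set $\mathcal C\subset[0,\infty)^V$, depending only on the network, such that almost surely:

1. $\ell^Z_t-\ell^Z_s\in\mathcal C$ for all $s<t$;
2. $\ell_t-\ell_s\notin\mathcal C$ whenever $X_s,X_t\in V$ and $X$ visits $\infty$ during $(s,t)$.

For every $\varepsilon>0$, the laws of $(X_{\zeta+t})_{t\le\varepsilon}$ and $(Z_t)_{t\le\varepsilon}$ are mutually singular. Moreover, $X_{\zeta+\cdot}$ is not independent of $X|_{[0,\zeta]}$.

In particular, the converse of Yu's strong Markov statement holds. In contrast, equivalence up to reordering needs no hypothesis on $\mathbf{HD}$.

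For a finite nonempty $K\subset V$, let $A^K_N$ be the set of the first $N$ excursions of $X$ that visit $K$. Let $B_N^K$ be the set of the $N$ lowest-labelled trajectories of $\omega$ that visit $K$.

**Theorem 3 (reordering).** On every transient network, $X$ and $\omega$ can be coupled so that the excursions of $X$ are almost surely exactly the trajectories of $\omega$, each occurring once. The same coupling satisfies
$$\mathbb E\,|A^K_N\,\triangle\, B^K_N|=o(N)\qquad\text{for every finite }K.$$

Now keep only the part of each trajectory from its first visit to $K$ onward. Let $d_K(N)$ be the infimum, over all couplings, of $\mathbb E|A_N^K\triangle B_N^K|$ for these shortened paths.

**Theorem 4 (optimal local rate).** For every finite $K\ni o$ we have $d_K(N)=O(\sqrt N)$. If $\mathbf{HD}=\mathbb R$, then $d_K\equiv0$. Otherwise there is a finite $K_0$ such that $\liminf_N d_K(N)/\sqrt N>0$ for every finite $K\supset K_0$.

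**Sources of the methods.** Formula (2) is an exit system in the sense of Maisonneuve [Ma], and the measures $\nu^k$ are classical quasi-processes; see [DD] for their relation to interlacements. The construction of $U$ is a discrete form of Fukushima's decomposition. The energy count in Lemma 5(c) is in the spirit of the Douglas integral and the theory of reflected Dirichlet forms [CF]. The couplings use the Poisson sampling method of Tsirelson [Ts] and Popov and Teixeira [PT]. Tsirelson used it to identify the Brownian local minima with an unordered i.i.d. sample, which is the model for Theorem 3.

## 2. Preliminaries

### Potential theory

Write $S$ for the ordinary random walk, with i.i.d. marks, and $P_x,E_x$ for its law and expectation. Let
$$g_y(x)=g(x,y)=\pi(y)^{-1}\sum_nP_x(S_n=y).$$
For finite $K$, let $W_K$ be the set of trajectories visiting $K$, and let $e_K$ be the equilibrium measure. Under $\nu|_{W_K}$, the path from the first visit to $K$ has measure $\sum_ye_K(y)P_y$, of total mass $\operatorname{cap}(K)$.

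Let $V_n\uparrow V$ be finite sets. For $x\in V_n$, let $g^n_x$ be the Green function with pole $x$ of the walk killed on leaving $V_n$. Let $\rho^x_n$ be the exit distribution from $V_n$ under $P_x$. The Markov property and summation by parts give
$$\Delta g_x^n=\mathbf 1_x-\rho_n^x,\qquad \mathcal E(g_x-g^n_x)=\sum_{y,z}\rho^x_n(y)\rho_n^x(z)g(y,z)=g_x(x)-g^n_x(x)=:\epsilon_n(x).\tag{3}$$
Since $\epsilon_n(x)\to0$, we can fix the exhaustion so that $\sum_n\epsilon_n(x)^{1/2}<\infty$ for every $x$. For $\ell:V\to[0,\infty)$, put
$$\rho_n\ell(x)=\sum_y\rho_n^x(y)\ell(y).$$

For finite nonempty $K$, let $\mathbf H_K$ be the space of functions that minimize energy given their values on $K$. Equivalently, $f\in\mathbf H_K$ if $f\in\mathbf D$ and
$$\mathcal E(f,\varphi)=\sum_{x\in K}\Delta f(x)\varphi(x)\qquad\text{for all }\varphi\in\mathbf D.\tag{4}$$
These spaces increase with $K$.

Let $f_{ab}$ represent the functional $\varphi\mapsto\varphi(a)-\varphi(b)$ on the Hilbert space $\mathbf D/\mathbb R$. Then $f_{ab}\in\mathbf H_{\{a,b\}}$ is bounded, and $\Delta f_{ab}=\mathbf 1_a-\mathbf 1_b$. Hence
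$$h_{ab}=f_{ab}-g_a+g_b$$
is a bounded element of $\mathbf{HD}$. By (3), each $g_x$ is orthogonal to $\mathbf{HD}$. Therefore
$$\mathcal E(h_{ab},h)=h(a)-h(b)\qquad(h\in\mathbf{HD}),\tag{5}$$
and $\mathcal E(h_{ab})=\mathcal E(f_{ab})-\mathcal E(g_a-g_b)=\mathcal R^F(a,b)-\mathcal R^W(a,b)$; see [LP, Chapter 9].

### The reflected walk

We work with the usual augmented filtration $(\mathcal F_t)$ of $X$. We use the following facts, which are contained in or immediate from [GS, Theorem 1.5 and Lemma 3.10].

- **(X1)** For each fixed $t$, $X_t\in V$ a.s. For each $x$, the set $\{t:X_t=x\}$ is an unbounded, locally finite union of intervals $[s,s')$, called *visits*.
- **(X2)** The strong Markov property holds at every stopping time $T$ on the event $\{X_T\in V\}$.
- **(X3)** At $x$, the process waits an $\mathrm{Exp}(\mathfrak m(x))$ time and then, independently, jumps according to $p(x,\cdot)$.
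- **(X4)** If $f\in\mathbf H_K$, then $f(z)$ is the expected value of $f$ at the first visit to $K$ of the process started at $z$.

Let $R_j$ be the time of the $j$-th return to $o$, with $R_0=0$. The *cycles* $X|_{[R_{j-1},R_j)}$ are i.i.d.

For finite $K\ni o$, the successive visits to $K$ form an irreducible Markov chain $(Y_i)$, the *trace chain*. A step of this chain is *direct* if it is a single jump of $X$, and *indirect* otherwise. For $f\in\mathbf H_K$ put
$$\chi_i=(f(Y_{i+1})-f(Y_i))\mathbf 1_{\text{step $i$ is indirect}},\qquad \delta_K(f)=2\mathcal E(f)-\sum_{x,y\in K}c(x,y)(f(y)-f(x))^2 .$$
For fixed $f$, we have $\delta_K(f)\downarrow0$ as $K\uparrow V$.

**Lemma 5.**

**(a)** The trace chain is reversible for $\pi|_K$. A cycle contains on average $\pi(x)/\pi(o)$ visits to $x$, and $\mathbb E\ell_{R_1}(x)=1/\pi(o)$.

**(b)** Almost surely, every visit except the first begins at the end of another visit.

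**(c)** For $f\in\mathbf H_K$, the expected sum of $\chi_i^2$ over a cycle is $\delta_K(f)/\pi(o)$.

*Proof.* Let $h^y\in\mathbf H_K$ equal $\mathbf 1_y$ on $K$. By (X3), (X4) and (4), the kernel $p_K$ of the trace chain satisfies
$$\pi(x)(\mathbf 1_{x=y}-p_K(x,y))=\Delta h^y(x)=\mathcal E(h^y,h^x).$$
The right side is symmetric, which gives (a).

The same identity gives $\sum_{x,y\in K}\pi(x)p_K(x,y)(f(y)-f(x))^2=2\mathcal E(f)$. Subtracting the direct steps gives (c).

For (b), consider the visits to $y$ that begin in $(0,R_1]$. Their expected number is $\pi(y)/\pi(o)$. The expected number that begin at the end of another visit is $\sum_x\pi(x)p(x,y)/\pi(o)$, which is the same. ∎

By (b), the visits fall into maximal chains of consecutive visits, which we call *pieces*. The initial piece $\alpha_0$ has law $P_o$ and occupies $[0,\zeta)$. All other pieces are doubly infinite; these are the excursions.

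By transience and (X1), every piece occupies a bounded time interval. By (b), $X=\infty$ at its end. The end of the piece containing the $i$-th visit to $x$ is announced by the subsequent jump times, so it is a predictable stopping time. The time spent outside the pieces has Lebesgue measure zero, by (X1).

Call a stopping time $T$ *balanced with mean $u$* if $X_T=o$ and $\mathbb E\ell_T(x)=u<\infty$ for all $x$. By Lemma 5(a) and Wald's identity, the following times are balanced:

- $R_j$, with mean $j/\pi(o)$;
- $\tau_u$, with mean $u$;
- the first visit $\sigma_1$ to $o$ after $\zeta$, with mean $\kappa:=g(o,o)$.

### Martingales

Let $J_t(x,y)$ count the jumps from $x$ to $y$ up to time $t$. The processes $J_t(x,y)-c(x,y)\ell_t(x)$ are orthogonal martingales with brackets $c(x,y)\ell_t(x)$. For $f\in\mathbf D$, it follows that
$$M^{f,K}_t=\sum_{x,y\in K}(f(y)-f(x))\big(J_t(x,y)-c(x,y)\ell_t(x)\big)$$
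converges as $K\uparrow V$ to a local martingale $M^f$, linear in $f$. The convergence is in $L^2$, uniformly up to any balanced time $T$. If $T$ has mean $u$, then
$$\mathbb EM_T^f=0,\qquad \mathbb E(M^f_T)^2=2u\,\mathcal E(f).\tag{6}$$

**Lemma 6.** The identity
$$M_t^f=f(X_t)-f(o)+\sum_x\Delta f(x)\ell_t(x)\tag{7}$$
holds almost surely in each of the following cases:

1. for all $t$, if $f$ has finite support and we put $f(\infty)=0$;
2. for all $t$ with $X_t\in V$, if $f\in\mathbf H_{K'}$ for some finite $K'$.

*Proof.* By Lemma 5(b),
$$\mathbf 1_{X_t=x}-\mathbf 1_{o=x}=\sum_y\big(J_t(y,x)-J_t(x,y)\big).$$
This gives the first case for $f=\mathbf 1_x$, and hence by linearity.

For the second case take $K\supset K'\cup\{o\}$. By (X4),
$$\bar\chi(x):=\mathbb E[\chi_i\mid Y_i=x]=\sum_{z\notin K}p(x,z)(f(z)-f(x)).$$
Let $\eta_i$ be the mark of the visit $Y_i$. At the start $t$ of the visit $Y_n$, the right side of (7) equals $M_t^{f,K}+I_n$, where
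$$I_n=\sum_{i<n}\big(\chi_i-\eta_i\bar\chi(Y_i)\big).$$
Given the past, $\eta_i$ is Exp(1) and independent of $\chi_i$. So $I$ is a martingale whose increments have the same conditional second moments as the $\chi_i$.

By Lemma 5(c) and Doob's inequality, the maximum of $I_n^2$ over the first $j$ cycles has mean at most $4j\delta_K(f)/\pi(o)$. Letting $K\uparrow V$ proves (7) at the start of every visit. During a visit to $x$, both sides change by $\Delta f(x)\,d\ell_t(x)$. ∎

We also need a maximal inequality. For $\psi\in\mathbf D$ and $r>0$,
$$\mathbb P\big(\text{a cycle visits }\{x:|\psi(x)-\psi(o)|\ge r\}\big)\le\frac{\mathcal E(\psi)}{\pi(o)r^2}.\tag{8}$$
To see this, let $A$ be a finite subset of this set. Let $f\in\mathbf H_{A\cup\{o\}}$ equal $1$ at $o$ and $0$ on $A$. By (X4) and (4), a cycle visits $A$ with probability $\Delta f(o)/\pi(o)=\mathcal E(f)/\pi(o)$. Comparing $f$ with $(1-|\psi-\psi(o)|/r)_+$ gives $\mathcal E(f)\le\mathcal E(\psi)/r^2$. Now let $A$ increase.

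## 3. Proof of Theorem 1

**Step 1: construction of $U$.** With the convention $g_x(\infty)=0$, define
$$U_t(x)=g_x(X_t)-g_x(o)+\ell_t(x)-M_t^{g_x}.\tag{9}$$
Put $\psi_n=g_x-g_x^n$. Applying (7) to $g_x^n$ and using (3) gives
$$U_t(x)-\rho_n\ell_t(x)=\psi_n(X_t)-\psi_n(o)-M^{\psi_n}_t .$$
We have $\psi_n(o)\to0$ and $\psi_n(\infty)=0$. Apply (8) and Doob's inequality with threshold $\epsilon_n(x)^{1/4}$, and then the Borel–Cantelli lemma. This shows that almost surely
$$\rho_n\ell_t(x)\longrightarrow U_t(x)\quad\text{locally uniformly in }t.\tag{10}$$

Thus $U(x)$ is continuous and nondecreasing. It is constant on every piece, because $\rho_n^x(z)=0$ once $z\in V_n$. By (6) and (9),
$$\mathbb EU_T(x)=u\qquad\text{if $T$ is balanced with mean $u$.}\tag{11}$$

**Step 2: $U$ compensates the local times of excursions.** Let $\ell^w(x)$ be the total local time of a piece $w$ at $x$. Let $B_t$ be the sum of $\ell^w(x)$ over all pieces started by time $t$. For $T=t\wedge R_j$ we have $X_T\in V$ a.s., so (X2) gives
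$$\mathbb E[B_T\mid\mathcal F_T]=\ell_T(x)+g_x(X_T)=U_T(x)+M^{g_x}_T+g_x(o).$$
Hence the measures $\mathbb P\otimes dB$ and $\mathbb P\otimes dU(x)$, restricted to $(0,R_j]$, agree on predictable rectangles. Letting $j\to\infty$, we obtain for all predictable $H\ge0$
$$\mathbb E\sum_wH_{\gamma(w)}\ell^w(x)=\mathbb E\int H_t\,dU_t(x).$$

At the start $T$ of a visit belonging to an excursion $w$, the variable $H_{\gamma(w)}$ is $\mathcal F_T$-measurable. Apply (X2) at each visit to $x$. Since a visit contributes mean local time $1/\pi(x)$, we get
$$\mathbb E\sum_wH_{\gamma(w)}\sum_{i:\,w(i)=x}\varphi\big((w(i+n))_{n\ge0}\big)=\pi(x)\,E_x[\varphi]\;\mathbb E\int H_t\,dU_t(x)\tag{12}$$
for every measurable function $\varphi\ge0$ of the marked forward path.

**Step 3: harmonicity.** In an excursion, every visit to $y$ has exactly one predecessor. Take $\varphi=\mathbf 1_{S_1=y}$ in (12) and sum over $x$. Comparing with (12) at $y$ with $\varphi=1$ gives
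$$\sum_xc(x,y)\,\mathbb E\int H\,dU(x)=\pi(y)\,\mathbb E\int H\,dU(y).$$
Two predictable, locally integrable increasing processes that start at zero and satisfy this relation for all $H$ coincide. So $U_t$ is harmonic for all $t$.

Harnack's inequality for the increments gives $dU(x)\le C_x\,dU(o)$. Thus predictable densities $k_t(x)$ exist. For $dU(o)$-a.e. $t$, the function $k_t$ is nonnegative and harmonic with $k_t(o)=1$, and hence positive. Set $k_t\equiv1$ at the remaining times.

**Step 4: parts (a) and (b).** Let $H$ be nonnegative, bounded, predictable and zero after $R_j$. Consider the two measures on marked paths indexed by $\mathbb Z$ given by
$$F\mapsto\mathbb E\sum_wH_{\gamma(w)}\sum_iF(w(i+\cdot)),\qquad F\mapsto\mathbb E\int H_t\,Q^{k_t}(F)\,dU_t(o).$$
Both are shift invariant and finite on each set $\{w(0)=x\}$. By (12) they agree on functions of the forward path. By shift invariance they agree on all cylinder sets, so they are equal. Now (1) and a monotone class argument give (2).

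Taking $H=\mathbf 1_{(0,T]}$ in (12) and using (11), the same argument shows that
$$\mathbb E\sum_{w:\,\gamma(w)\le T}\delta_w=u\nu\qquad\text{if $T$ is balanced with mean $u$.}\tag{13}$$
This proves (b).

**Step 5: part (c).** Combine (9) with (7) for $f_{ab}$. Whenever $X_t\in V$,
$$U_t(a)-U_t(b)=M_t^{h_{ab}}-h_{ab}(X_t)+h_{ab}(o).\tag{14}$$
At $t=\tau_u$, formula (6) shows that the second moment is $2u\,\mathcal E(h_{ab})$. This is the first identity in (c).

Let $(h_j)$ be an orthonormal basis of $\mathbf{HD}/\mathbb R$. By (5), $\mathcal E(h_{ab})=\sum_j(h_j(a)-h_j(b))^2$. Multiplying by $c(a,b)/2$ and summing over $a,b$ gives the second identity.

**Step 6: pieces are separated.** Let $\sigma$ be the end of the piece containing the $i$-th visit to $x$. Let $\sigma'=\inf\{t:U_t(o)>U_\sigma(o)\}$. The stochastic interval $[\sigma,\sigma']$ is predictable and $dU(o)$-null. By (2), no excursion starts in it. Therefore, on every network, almost surely
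$$U(o)\text{ takes different values on different pieces.}\tag{15}$$
In particular, any two pieces are separated by a time interval of positive length.

**Step 7: part (d).** Suppose $\mathbf{HD}=\mathbb R$. Then every $h_{ab}$ is constant. By (14) and continuity, $U_t$ is a constant function, and we may take $k_t\equiv1$.

By (10) and (11), the increments of $U$ over cycles are i.i.d. with positive mean. So $T_u=\inf\{t:U_t>u\}$ is finite.

Give the excursion $w$ the label $U_{\gamma(w)}$. By (15), the labels are positive and distinct. The excursions with label at most $u$ are those started by time $T_u$, and all of them end by that time. The labelled point process is therefore adapted to $(\mathcal F_{T_u})$.

By (2), its compensator is $\nu\otimes du$. A point process with at most one point at each time and a continuous deterministic compensator is Poisson and independent of the initial $\sigma$-field [IW, Theorem II.6.2]. Here that $\sigma$-field is $\mathcal F_{T_0}\supset\mathcal F_\zeta$.

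Finally, $X_{\zeta+\cdot}$ is the concatenation of its excursions in label order, because it spends zero time at $\infty$. ∎

## 4. Proof of Theorem 2

Define
$$\mathcal C=\{\ell:\ \lim_n\rho_n\ell(x)\text{ exists, is finite, and does not depend on }x\}.$$

**Interlacements.** Let $L_u$ be the total local time of the trajectories with label at most $u$. From (1),
$$\int\ell^w(x)\,d\nu=1,\qquad\int\ell^w(x)\ell^w(y)\,d\nu=2g(x,y).$$
By (3), $\rho_nL_u(x)$ has mean $u$ and variance $2u\epsilon_n(x)$, which is summable in $n$. So almost surely $\rho_nL_u(x)\to u$ for all $x$ and all rational $u$.

For each $t$ there is a $u$ such that $L_{u'}\le\ell^Z_t\le L_{u''}$ whenever $u'<u<u''$. Hence $\rho_n\ell^Z_t(x)\to u$ for all $x$. This proves the first assertion.

**The reflected walk remembers where it reached infinity.** By (5), we can choose $a,b$ such that $h=h_{ab}$ is nonconstant. Put $f=f_{ab}$.

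For each $y$, the nonnegative supermartingale $g_y(S_n)$ has mean tending to zero, so it tends to zero a.s. Hence $f(S_n)$ converges to the limit of the bounded martingale $h(S_n)$. This limit is not a.s. constant under $P_o$, since $h$ is nonconstant.

By (1), the limits $f_\pm(w)=\lim_{i\to\pm\infty}f(w(i))$ exist for $\nu$-a.e. $w$, and
$$\nu(f_-\ne r)>0\qquad\text{for every }r\in\mathbb R.\tag{16}$$
By (13), these limits a.s. exist for all excursions of $X$.

Choose finite sets $K_n\uparrow V$ containing $o,a,b$, with $\sum_n\delta_{K_n}(f)<\infty$. By Lemma 5(c), almost surely, for every $j$,
$$\max\{|\chi_i|:\ i\text{ is a step of the trace chain on $K_n$ before }R_j\}\longrightarrow0.\tag{17}$$
For $t>0$, let $\Phi^n_t$ be the value of $f$ at the last vertex of $K_n$ visited strictly before $t$. This process is adapted and left-continuous. So $\Phi=\limsup_n\Phi^n$ is predictable.

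Fix an excursion $w$. For large $n$, its first visit to $K_n$ is reached by an indirect step from the last vertex of $K_n$ visited before $\gamma(w)$. The position of this first visit along $w$ tends to $-\infty$. Thus (17) gives, almost surely,
$$f_-(w)=\Phi_{\gamma(w)}\qquad\text{for every excursion }w.$$
Apply (2) with $H(t,w)=\mathbf 1_{k_t\equiv1}\mathbf 1_{f_-(w)\ne\Phi_t}$. The left side vanishes. By (16), almost surely
$$k_t\not\equiv1\qquad\text{for $dU(o)$-a.e. }t.\tag{18}$$

**Increments of $U$ are nonconstant.** For rational $s\geq 0$, define the predictable set
$$\Gamma_s=\{t>s:\ U_t-U_s\text{ is a constant function}\}.$$
When parametrized by $U_t(o)$, the function $U_t(x)-U_t(o)$ is Lipschitz, with derivative $k_t(x)-1$. It takes a single value on $\Gamma_s$. The derivative of a Lipschitz function vanishes almost everywhere on each level set. So $k_t\equiv1$ for $dU(o)$-a.e. $t\in\Gamma_s$.

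By (18), $\Gamma_s$ is $dU(o)$-null. By (2), no excursion starts in $\Gamma_s$. Almost surely this holds for all rational $s$ at once.

Now let $s<t$ lie in different pieces. Let $w$ be the excursion containing $t$, and choose a rational $s'$ in the piece containing $s$. Since $U$ is constant on pieces,
$$U_t-U_s=U_{\gamma(w)}-U_{s'},$$
and this function is nonconstant. By (10), $\ell_t-\ell_s\notin\mathcal C$. This proves the second assertion.

Since $U_\zeta=U_0$, we also have $\ell_{\zeta+t}-\ell_\zeta\notin\mathcal C$ whenever $X_{\zeta+t}\in V$. Consider the event that the local time field at time $t$ lies in $\mathcal C$ for every rational $t\le\varepsilon$. It has probability one for $Z$ and probability zero for $X_{\zeta+\cdot}$, which proves singularity.

Finally, apply (17) to the step straddling $\zeta$. It shows that the limit of $f$ along $\alpha_0$ equals the limit of $f$ at the first visit to $K_n$ after $\zeta$. This nondegenerate random variable is determined both by the past and by the future at $\zeta$, so they are not independent. ∎

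## 5. Proof of Theorem 3

### Poisson sampling

We use the following fact [PT, Proposition 4.1]; see also [Ts]. Let $\mu$ be a $\sigma$-finite measure on a standard Borel space, and take a Poisson process with intensity $\mu\otimes du$. Let $q$ be a probability density with respect to $\mu$. Let $\lambda$ be the least number such that some point $(\xi,u)$ satisfies $u\le\lambda q(\xi)$. Then $\lambda$ is Exp(1), and $\xi$ has law $q\mu$. The remaining points, shifted to $(w,u-\lambda q(w))$, form a Poisson process with the original law. These three objects are independent.

Iterate this procedure, allowing each density to depend on the previously selected $\xi$'s and on an independent initial variable. The selected sequence has the prescribed conditional densities. The $\lambda$'s are i.i.d. and independent of the selected sequence and the initial variable.

After a fixed finite number of steps, the selected points are those on or below the graph of the *soft local time* $G=\sum_i\lambda_iq_i$. If $\mu(A)<\infty$, then
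$$\begin{aligned}\mathbb E\,\#\{\text{unselected points in }A\times(0,u]\}&=\mathbb E\int_A(u-G)_+\,d\mu,\\ \mathbb E\,\#\{\text{selected points in }A\times(u,\infty)\}&=\mathbb E\int_A(G-u)_+\,d\mu.\end{aligned}\tag{19}$$
The first line holds because the shifted remaining process is independent of $G$. The second follows from the first: the selected points over $A$ have mean number $\mathbb E\int_AG\,d\mu$, while $A\times(0,u]$ contains on average $u\mu(A)$ points.

### An enumeration with conditional densities

Let $\sigma_0=0$, and let $\sigma_i$ be the first visit to $o$ after the end of the piece containing $\sigma_{i-1}$. The *blocks* $X|_{[\sigma_{i-1},\sigma_i)}$ are i.i.d. Block $i$ consists of:

- a forward path $\alpha_{i-1}$ with law $P_o$;
- excursions avoiding $o$, infinitely many by (15) and (X1);
- the part $\beta_i$ of an excursion before its first visit to $o$.

Let $\xi_{i,1}$ be the excursion formed by $\beta_i$ and $\alpha_i$. Number the vertices of $V$. List the excursions of block $i$ that avoid $o$ as $\xi_{i,2},\xi_{i,3},\dots$, ordered by their lowest-numbered vertex, with ties broken by time. This is possible because a block visits each vertex finitely often.

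Every excursion occurs exactly once in the array $(\xi_{i,m})$. Its first $n$ rows contain exactly the excursions started before $\sigma_n$. By (13),
$$\sum_m\mathbb P(\xi_{i,m}\in\cdot)=\kappa\nu.\tag{20}$$

**Lemma 7.** The law of $(\alpha_0,\xi_{1,1},\dots,\xi_{1,r})$ is absolutely continuous with respect to $P_o\otimes\nu^{\otimes r}$.

*Proof.* Fix rationals $0<t_0<s_1<t_1<\dots<s_r<t_r$ and vertices $x_0,\dots,x_r$. Let $A$ be the event that $\zeta<t_0$, that $X_{t_j}=x_j$ for all $j$, and that for each $j\ge1$ the excursion $w_j$ containing $s_j$ lies within $(t_{j-1},t_j)$.

Suppose $\mathbb P(A)>0$. By the Markov property at the times $t_j$, the paths $\alpha_0,w_1,\dots,w_r$ are independent given $A$. The conditional law of $\alpha_0$ is absolutely continuous with respect to $P_o$. By (13), that of each $w_j$ is absolutely continuous with respect to $\nu$. So their joint conditional law is absolutely continuous with respect to the product.

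By (15) and (X1), almost surely any $r$ distinct excursions arise, after a permutation, from one of these countably many events. ∎

By the lemma, $\xi_{1,m}$ has a conditional $\nu$-density $q_m(\,\cdot\mid\alpha_0,\xi_{1,1},\dots,\xi_{1,m-1})$. Put
$$q_{i,m}=q_m(\,\cdot\mid\alpha_{i-1},\xi_{i,1},\dots,\xi_{i,m-1}).$$
Order the pairs $(i,m)$ by $i+m$, breaking ties by $i$.

We claim that $q_{i,m}$ is the conditional density of $\xi_{i,m}$ given $\alpha_0$ and all earlier entries. For $m=1$, the conditioning consists of $\alpha_{i-1}$ and information about blocks before $i$, while $\xi_{i,1}$ is a function of blocks $i$ and $i+1$. For $m\ge2$, it consists of $\alpha_{i-1},\beta_i,\xi_{i,2},\dots,\xi_{i,m-1}$ and information about blocks other than $i$, while $\xi_{i,m}$ is a function of block $i$. In both cases the claim follows from independence of the blocks.

### The coupling

Start with $\omega$ and an independent path $\alpha_0$ of law $P_o$. Sample the array from $\omega$ in the above order, using the densities $q_{i,m}$. Then $(\alpha_0,(\xi_{i,m}))$ has the correct law. Sample $X$ from its regular conditional distribution given these data.

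Every excursion of $X$ is now a different trajectory of $\omega$. It remains to show that all trajectories are used and that the orders agree asymptotically.

Let $\lambda_{i,m}$ be the exponential variables produced by the sampling, and put
$$G_n=\sum_{i+m\le n}\lambda_{i,m}q_{i,m},\qquad\Lambda_i=\sum_m\lambda_{i,m}q_{i,m}.$$
For each $w$, the sequence $(\Lambda_i(w))_i$ is stationary and 1-dependent. By (20), its mean is $\kappa$ for $\nu$-a.e. $w$. Since $\nu(W_K)<\infty$, the $L^1$ ergodic theorem and dominated convergence give
$$\mathbb E\int_{W_K}\Big|\sum_{i\le n}\Lambda_i-\kappa n\Big|\,d\nu=o(n).$$
Also by (20), $\sum_m\mathbb P(\xi_{1,m}\in W_K)<\infty$. Hence
$$\mathbb E\int_{W_K}\Big(\sum_{i\le n}\Lambda_i-G_n\Big)d\nu=\sum_{i\le n}\ \sum_{m>n-i}\mathbb P(\xi_{i,m}\in W_K)=o(n).\tag{21}$$
Combining these estimates,
$$\mathbb E\int_{W_K}|G_n-\kappa n|\,d\nu=o(n).\tag{22}$$

For $\kappa n\ge u$ we have $(u-G_n)_+\le u|G_n-\kappa n|/(\kappa n)$. By (19) and (22), almost surely every point of $\omega$ in $W_K\times(0,u]$ is eventually selected. Letting $K\uparrow V$ and $u\to\infty$ shows that all trajectories are used.

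Now take $n=\lfloor N/(\kappa\operatorname{cap}(K))\rfloor$. Let $A'$ be the set of excursions in the first $n$ rows that visit $K$. Let $B'$ be the set of trajectories in $W_K$ with label at most $\kappa n$. By (19), (21) and (22),
$$\mathbb E|A'\triangle B'|=o(N).$$
The size $|B'|$ is Poisson with mean $N+O(1)$. Hence both $|A'|$ and $|B'|$ equal $N+o(N)$ in $L^1$.

The sets $A'$ and $A_N^K$ are initial segments of the same ordered set, so $|A'\triangle A_N^K|=\big||A'|-N\big|$. The same holds for $B'$ and $B_N^K$. The triangle inequality finishes the proof. ∎

## 6. Proof of Theorem 4

If $\mathbf{HD}=\mathbb R$, then $d_K\equiv0$ by Theorem 1(d).

**Upper bound.** Let $y_i$ be the entrance point of the $i$-th excursion visiting $K$. Since $o\in K$, the numbers of excursions entering $K$ at $y$ in the successive rows are i.i.d. They have mean $\kappa e_K(y)$ by (20). They have finite variance, because the number of steps of the finite trace chain in a block has an exponential tail. Comparing with the first $\lfloor N/(\kappa\operatorname{cap}(K))\rfloor$ rows gives
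$$\mathbb E\Big|\#\{i\le N:y_i=y\}-N\frac{e_K(y)}{\operatorname{cap}(K)}\Big|=O(\sqrt N).\tag{23}$$

Let $r_i(y)$ be the conditional probability of $\{y_i=y\}$ given the previous shortened excursions. By (X2), the $i$-th shortened excursion has conditional law $\sum_yr_i(y)P_y$.

Sample this sequence from the shortened interlacement trajectories, which have intensity $\sum_ye_K(y)P_y\otimes du$. For $e_K(y)>0$, the soft local time after $N$ steps on paths starting at $y$ is
$$G(y)=\frac1{e_K(y)}\sum_{i\le N}\lambda_ir_i(y).$$
The variables $\lambda_ir_i(y)-\mathbf 1_{y_i=y}$ are martingale differences with bounded second moments. Together with (23), this gives
$$\mathbb E|G(y)-N/\operatorname{cap}(K)|=O(\sqrt N).$$
Apply (19) with $u=N/\operatorname{cap}(K)$. The number of trajectories in $W_K$ with label at most $u$ is Poisson with mean $N$, so $d_K(N)=O(\sqrt N)$.

**Lower bound.** Suppose $\mathbf{HD}\ne\mathbb R$. Take $f=f_{ab}$ as in Section 4, and let $K\supset\{o,a,b\}$. Define a bounded function of the shortened path by
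$$F_K(w)=f(\text{last vertex of $w$ in }K)-f(\text{first vertex of $w$ in }K).$$
By time reversal, $\int_{W_K}F_K\,d\nu=0$. Put $v_K=\int_{W_K}F_K^2\,d\nu$. The central limit theorem gives
$$N^{-1/2}\sum_{w\in B^K_N}F_K(w)\ \Rightarrow\ \mathcal N\big(0,v_K/\operatorname{cap}(K)\big).\tag{24}$$

By bounded convergence on $W_{\{o\}}$,
$$\liminf_{K\uparrow V}v_K\ge\int_{W_{\{o\}}}(f_+-f_-)^2\,d\nu>0.$$
The integral is positive because $f_+$ and $f_-$ are independent and nondegenerate under $Q^1(\,\cdot\mid w(0)=o)$. Since $\delta_K(f)\to0$, we can choose $K_0$ so that $v_K>\delta_K(f)$ for all finite $K\supset K_0$. Fix such a $K$.

For the reflected walk, put
$$\theta_i=(f(Y_{i+1})-f(Y_i))\mathbf 1_{\text{step $i$ passes through }\infty}.$$
By telescoping, $\sum_{w\in A^K_N}F_K(w)$ equals minus the sum of $\theta_i$ over the first $N$ steps through $\infty$, up to a bounded error.

The weights $\pi(x)p_K(x,y)$ are symmetric by Lemma 5(a). The part of these weights coming from finite paths is symmetric by reversibility of $S$. Hence the part coming from steps through $\infty$ is also symmetric.

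Choose $\psi:K\to\mathbb R$ to minimize
$$\sum_{x\in K}\pi(x)\,\mathbb E\big[(\theta_0-\psi(Y_1)+\psi(Y_0))^2\mid Y_0=x\big].$$
The minimum is at most $\delta_K(f)$, as one sees by taking $\psi=0$ and using Lemma 5(c). By the symmetries just noted, the first-order conditions say that
$$\mathbb E[\theta_0-\psi(Y_1)+\psi(Y_0)\mid Y_0=x]=0\qquad(x\in K).$$
The increments of $\psi$ cancel over a cycle. So the sum of $\theta_i$ over a cycle is a stopped martingale, with mean zero and variance $v'/\pi(o)$ for some $v'\le\delta_K(f)$.

By (13), a cycle contains on average $\operatorname{cap}(K)/\pi(o)$ steps through $\infty$. Its total number of trace steps has an exponential tail, so an incomplete last cycle is negligible. Anscombe's central limit theorem for the i.i.d. cycles now gives
$$N^{-1/2}\sum_{w\in A^K_N}F_K(w)\ \Rightarrow\ \mathcal N\big(0,v'/\operatorname{cap}(K)\big),\qquad v'<v_K.\tag{25}$$

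Test (24) and (25) against the 1-Lipschitz function $\min(|\cdot|,1)$. It follows that there is $c_K>0$ such that, for all large $N$ and every coupling,
$$c_K\sqrt N\le\mathbb E\Big|\sum_{w\in A_N^K}F_K(w)-\sum_{w\in B_N^K}F_K(w)\Big|.$$
The right side is at most $\|F_K\|_\infty$ times the expected number of unmatched shortened paths. Hence $\liminf_N d_K(N)/\sqrt N>0$. ∎
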